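# Compact operators between Banach lattices do not always factor through reflexive Banach lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct separable Banach lattices $E$ and $F$ and a positive compact operator $T:E\to F$ that does not factor through any reflexive Banach lattice, even if the factors are only required to be bounded. The operator averages a function along the moment curve over a ring of formal power series. This settles in the negative the compact case of the factorization problem of Aliprantis and Burkinshaw, whose weakly compact case was settled by Talagrand in 1986.

## 1. Introduction

Factorization through a reflexive space is a basic tool of operator theory. By work of Johnson [8] and Figiel [6], every compact operator between Banach spaces admits such a factorization. Davis, Figiel, Johnson and Pełczyński [4] extended this to weakly compact operators. When the domain and the range are Banach lattices, one would like the intermediate space to be a lattice too. The method of [4] gives this under additional hypotheses, for example when the range contains no copy of $c_0$. Aliprantis and Burkinshaw [1] proved that a product of two weakly compact operators, composed through a Banach lattice, always factors through a reflexive Banach lattice. They also proved that the square of a compact operator on a Banach lattice does so with compact factors.

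Their work [1, 2] left the following problem. Does a single weakly compact, or compact, operator between Banach lattices factor through a reflexive Banach lattice? For a positive compact operator, can the factors be taken positive and compact? Talagrand [14] found a weakly compact counterexample. A norm limit of finite-rank operators does factor, and Popovici and Vuza [12] showed that both factors can then be compact and one of them positive. As far as we know, the general compact case has remained open. We answer both questions negatively.

Put $q=17$, let $\mathcal O=\mathbb F_q[[t]]$, and let $G$ be the compact additive group $\mathcal O^{15}$. The numbers $15$ and $17$ are convenient rather than optimal. The *moment curve* and the *moment-curve average* are
$$
D=\{\gamma(s):s\in\mathcal O\},\qquad \gamma(s)=(s,s^2,\dots,s^{15}),\qquad Tf(x)=\int_{\mathcal O}f(x-\gamma(s))\,ds .
$$
We define two lattice norms on the locally constant functions on $G$, with completions $E$ and $F$, for which $T:E\to F$ is compact. We prove that it does not factor through any Banach lattice $Z$ such that $Z$ and $Z^*$ both have order continuous norms. We also prove that the positive compact operator $T:L_2(G)\to L_2(G)$ is not a product of two positive compact operators through a reflexive Banach lattice.

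The proof shares its use of positive rank-one terms with that of Chen, Kou and Lyu [3], who separated FS-domains from RB-domains. They regroup the layers of a finite-image monotone map so that its tested derivative becomes an integral of rank-one matrices with both factors in the Lorentz cone. The shape of the cone then rules out such a description of the identity. Our argument has two similar steps, although we use no theorem of [3]. A factorization through $Z$ writes the kernel of $T$ as an integral of rank-one kernels. These have arbitrary signs, but the norms of $E$ and $F$ let us extract from them products $\pi\otimes\pi'$ of *positive* measures that charge the relation $x'-x\in D$. The curvature of $D$ forces $\pi$ or $\pi'$ to have an atom, and this contradicts order continuity.

Several ingredients have earlier sources. Summing estimates over successive scales goes back to Enflo [5]. Building lattice norms from transversal partitions is the device of Szankowski's lattice without the approximation property [13]. A positive compact operator that is not an integral operator was constructed by Fremlin [7]. Detecting the atomic part of an operator through its values on small cells is an idea of Kalton [9]. Lemma 4.2 is the counting argument of Kővári, Sós and Turán [10].

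Section 2 fixes the terminology. Section 3 constructs $E$ and $F$ and proves compactness. Section 4 contains the facts about product measures, and Section 5 proves the non-factorization theorems.

## 2. Preliminaries

### 2.1. Banach lattice definitions and the moment-curve average

Banach spaces are real, and our lattice terminology follows [2, 11]. An operator $S:X\to X'$ *factors through* $Z$ if $S=BA$ for bounded linear operators $A:X\to Z$ and $B:Z\to X'$. A Banach lattice has *order continuous norm* if every net decreasing to $0$ tends to $0$ in norm. A reflexive Banach lattice and its dual both have this property.

**Theorem 2.1** ([11, Theorem 1.b.14]). *A Banach lattice with order continuous norm and a weak unit is order isometric to an ideal $Z$ of $L_1(\Omega,\lambda)$, for some probability space $(\Omega,\lambda)$, such that $L_\infty\subseteq Z$ and $\|z\|_1\le\|z\|_Z\le2\|z\|_\infty$. Its dual consists of the measurable functions $v$ for which*
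$$
\|v\|_{Z^*}=\sup\Big\{\int zv\,d\lambda:\|z\|_Z\le1\Big\}<\infty,
$$
*and the duality is given by the integral.*

**Lemma 2.2.** *Suppose that a nonzero operator on a separable space $X$ factors as $BA$ through a Banach lattice $Z$ with order continuous norm. Then $Z$ may be assumed to have the form in Theorem 2.1. This reduction preserves order continuity of $Z^*$, and positivity or compactness of either factor.*

*Proof.* Let $(f_j)$ be dense in the unit ball of $X$. The band generated by $\sum_j2^{-j}|Af_j|$ contains $A(X)$ and has a weak unit. It is a projection band, so its dual is a band of $Z^*$. Replace $Z$ by this band and restrict $B$. ∎

A *$k$-cell* is a coset of $t^kG$ in $G$. The $k$-cells form the finite group $G_k=G/t^kG$. Each $k$-cell is the disjoint union of $q^{15}$ cells of level $k+1$, called its *children*. The image $D_k$ of $D$ in $G_k$ has $q^k$ elements.

Two $k$-cells $y,y'$, in this order, are *adjacent* if $y'-y\in D_k$. For $k\ge1$, let $N_k$ be the set of all $z\in G_k\setminus D_k$ whose image in $G_{k-1}$ lies in $D_{k-1}$. Then
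$$
|N_k|\le q^{k+14}.
$$
The pairs $(y,y+z)$ with $y\in G_k$ and $z\in N_k$ are the *exit pairs* of level $k$. They are exactly the non-adjacent pairs whose parents are adjacent.

Let $\mathcal S$ be the vector lattice of locally constant real functions on $G$. It is spanned by the indicators of cells, and $T$ maps it into itself.

### 2.2. Measure-theoretic and analytic conventions

The Haar probability measures on $\mathcal O$ and $G$ are denoted by $ds$ and $\mu$. We write $\langle f,g\rangle=\int fg\,d\mu$. The conditional expectation onto the functions constant on $n$-cells is denoted by $P_n$. It is a convolution, so it commutes with $T$. From the definition of $T$,
$$
\langle T\mathbf 1_y,\mathbf 1_{y'}\rangle=0\ \text{ for non-adjacent }y,y'\in G_k,
\qquad
\sum_{\substack{y,y'\in G_k\\ \text{adjacent}}}\langle T\mathbf 1_y,\mathbf 1_{y'}\rangle=1. \tag{2.1}
$$

The coefficient of $t^j$ in a coordinate $x_i$ is the *digit* of $x_i$ in position $j$. A *form* on $G$ is a finite $\mathbb F_q$-linear combination of digits. An $r$-dimensional space $\Theta$ of forms divides $G$ into $q^r$ *fibres*, the common level sets of its members. Each fibre has measure $q^{-r}$, and translations permute the fibres. If $\Theta\cap\Theta'=0$, then
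$$
\mu(C\cap C')=\mu(C)\mu(C') \tag{2.2}
$$
for every fibre $C$ of $\Theta$ and every fibre $C'$ of $\Theta'$.

Let $Z$ be as in Theorem 2.1, and let $W$ be $Z$ or $Z^*$. We need two standard facts. First, if $W$ has order continuous norm, then
$$
\|\mathbf 1_Y\|_W\to0\quad\text{as}\quad\lambda(Y)\to0. \tag{2.3}
$$
Second, let $\sigma_j$ be independent uniform random signs. Khintchine's inequality, applied pointwise, and the triangle inequality give
$$
\Big\|\Big(\sum_jw_j^2\Big)^{1/2}\Big\|_W\le2\,\mathbb E\Big\|\sum_j\sigma_jw_j\Big\|_W \tag{2.4}
$$
for every finite family $(w_j)$ in $W$.

## 3. The two lattices and compactness of the moment-curve average

We begin with the usual stationary phase estimate for a curve, in qualitative form.

**Lemma 3.1.** *The numbers $\varepsilon_n=\|T(I-P_n)\|_{L_2\to L_2}$ decrease to $0$. In particular, $T$ is compact on $L_2(G)$.*

*Proof.* The characters of $G$ diagonalize $T$ and $P_n$. Hence $\varepsilon_n$ is the supremum of $|\int\chi(\gamma(s))\,ds|$ over the characters $\chi$ that are nontrivial on $t^nG$.

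Suppose that $\chi$ is trivial on $t^kG$ but not on $t^{k-1}G$. For $w\in\mathcal O$, put $\psi(w)=\exp(2\pi i\,w_{k-1}/q)$, where $w_{k-1}$ is the coefficient of $t^{k-1}$ in $w$. Then $\chi(x)=\psi(\sum_ja_jx_j)$, where $a$ belongs to the compact set $\Lambda\subseteq\mathcal O^{15}$ of vectors with at least one invertible entry. Put $p_a(s)=\sum_{j=1}^{15}a_js^j$ and $l=\lceil k/2\rceil$. We have
$$
p_a(s+t^lh)\equiv p_a(s)+t^lh\,p_a'(s)\pmod{t^k}.
$$
The average of $\psi(t^lh\,p'_a(s))$ over $h\in\mathcal O$ is $1$ if $p_a'(s)\in t^{k-l}\mathcal O$, and is $0$ otherwise. By translation invariance of $ds$,
$$
\Big|\int\chi(\gamma(s))\,ds\Big|\le\rho_k(a):=\int\mathbf 1\big[p_a'(s)\in t^{\lfloor k/2\rfloor}\mathcal O\big]\,ds .
$$
The functions $\rho_k$ are locally constant on $\Lambda$ and decrease with $k$. Since $q>15$, each $p_a'$ is a nonzero polynomial over an integral domain, so it has finitely many zeros. Thus $\rho_k\to0$ pointwise. By Dini's theorem the convergence is uniform on $\Lambda$. ∎

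Put $n_0=0$. For $m\ge1$, choose $n_m$ so that $q^m\varepsilon_{n_m}\le1/m$. Then
$$
\eta_n:=\sup_{m\ge0}\,q^m\varepsilon_{\max(n,n_m)}\longrightarrow0, \tag{3.1}
$$
because for $m\ge1$ the $m$-th term is at most $\min(1/m,\,q^m\varepsilon_n)$.

Let $\Phi_m$ be the span of the digits of $x_1$ in positions $n_m,\dots,n_m+m-1$. Let $\Psi_m$ be the span of the same digits of $x_2$. Both spaces have dimension $m$. For $m=0$ their only fibre is $G$.

The next lemma organizes the exit pairs. We identify a set of $k$-cells with its union.

**Lemma 3.2.** *The following objects can be chosen simultaneously for all $k\ge15$.*

1. *For each $z\in N_k$, a partition of $G_k$ into at most $2q^k+1$ sets $V$, each satisfying $(V+D)\cap(V+z)=\varnothing$. If $I_k$ denotes the set of the resulting pairs $(z,V)$, then $\sum_{j=15}^k|I_j|\le q^{2k+15}$.*
2. *For each $i\in I_k$, a $5k$-dimensional space $\Theta_i$ of forms in the digits of $x_3,\dots,x_{15}$ in positions less than $k$. These spaces satisfy $\Theta_i\cap\Theta_{i'}=0$ for all distinct $i,i'\in\bigcup_kI_k$.*

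*Proof.* (1) Join two $k$-cells if their difference belongs to $\pm(z-D_k)$. This graph has no loops, since $z\notin D_k$, and its degrees are at most $2q^k$. Colour it greedily with $2q^k+1$ colours, and take the colour classes. If $y_1+w=y_2+z$ with $w\in D_k$, then $y_1$ and $y_2$ are joined, so they lie in different classes. Finally, $|I_k|\le3q^{2k+14}$, and summing this bound gives the stated estimate.

(2) Choose the spaces one at a time, in order of increasing $k$. At level $k$ the admissible forms make up a space of dimension $13k$. Let $\Sigma$ be the union of $\{0\}$ and the spaces already chosen. It is closed under scalar multiplication, and $|\Sigma|\le q^{7k+15}$. Suppose that $\dim\Theta<5k$ and $\Theta\cap\Sigma=0$. Then
$$
|\Theta+\Sigma|\le q^{12k+14}<q^{13k},
$$
so there is an admissible form $\xi\notin\Theta+\Sigma$. The space $\Theta+\mathbb F_q\xi$ still meets $\Sigma$ only in $0$. Starting from $\Theta=0$, we reach dimension $5k$. ∎

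We now define two families of weights. At level $0$, put
$$
\mathcal E_0=\{q^m\mathbf 1_C: m\ge0,\ C\text{ a fibre of }\Phi_m\},\qquad
\mathcal F_0=\{q^m\mathbf 1_C: m\ge0,\ C\text{ a fibre of }\Psi_m\}.
$$
Both contain the constant $1$. For $k\ge15$, put
$$
\mathcal E_k=\{q^{4k}\mathbf 1_{V\cap C}\},\qquad
\mathcal F_k=\{q^{4k}\mathbf 1_{(V\cap C)+z}\},
$$
where $i=(z,V)$ ranges over $I_k$ and $C$ ranges over the fibres of $\Theta_i$. Let $\mathcal E$ and $\mathcal F$ be the unions of these families over $k\in\{0,15,16,\dots\}$.

**Definition 3.3.** For $f\in\mathcal S$, set
$$
\|f\|_E=\inf\Big\{\sum_j\alpha_j:\ |f|\le\sum_j\alpha_je_j,\ \alpha_j\ge0,\ e_j\in\mathcal E\Big\},
\qquad
\|f\|_F=\sup_{g\in\mathcal F}\langle|f|,g\rangle,
$$
where the sums are finite. Let $E$ and $F$ be the corresponding completions of $\mathcal S$.

Every weight has integral at most $1$. Hence both expressions are lattice norms lying between $\|f\|_1$ and $\|f\|_\infty$, and $E$ and $F$ are separable Banach lattices. Each $\varphi\in\mathcal S$ acts on $F$ by $f\mapsto\langle f,\varphi\rangle$. If $|\varphi|\le\alpha g$ for some $g\in\mathcal F$, then $\|\varphi\|_{F^*}\le\alpha$.

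**Lemma 3.4.** *If $e\in\mathcal E_k$ and $g\in\mathcal F_l$, then $\langle Te,g\rangle\le q^{-k-l}$. Consequently, $T$ extends to a positive contraction from $E$ to $F$.*

*Proof.* Suppose first that $e$ and $g$ come from the same index $i=(z,V)$. Then $Te$ is supported in $V+D$ and $g$ is supported in $V+z$, so the pairing is zero.

In every other case,
$$
e\le q^{-k}\frac{\mathbf 1_C}{\mu(C)},\qquad g\le q^{-l}\frac{\mathbf 1_{C'}}{\mu(C')},
$$
where $C$ and $C'$ are fibres of two spaces of forms with zero intersection. By (2.2), the pairing of $g$ with any translate of $e$ is at most $q^{-k-l}$. Averaging over the translates proves the estimate. The last assertion follows from $|Tf|\le T|f|$ and Definition 3.3. ∎

**Proposition 3.5.** *The operator $T:E\to F$ is compact.*

*Proof.* We first treat the weights of level $0$. Put
$$
\|f\|_0=\sup_{g\in\mathcal F_0}\langle|f|,g\rangle .
$$
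Let $\mathcal A$ be the convex hull of the functions $eh$ with $e\in\mathcal E_0$, $h\in\mathcal S$ and $|h|\le1$. Write $T_n=T(I-P_n)$. We claim that
$$
\|T_nf\|_0\le3\eta_n\qquad(f\in\mathcal A). \tag{3.2}
$$
It suffices to bound $|\langle T_na,b\rangle|$ for $a,b\in\mathcal S$ with $|a|\le q^m\mathbf 1_C$ and $|b|\le q^{m'}\mathbf 1_{C'}$, where $C$ is a fibre of $\Phi_m$ and $C'$ is a fibre of $\Psi_{m'}$. We have $\|a\|_2\le q^{m/2}$ and $\|b\|_2\le q^{m'/2}$.

Put $a_0=P_{n_m}a$ and $b_0=P_{n_{m'}}b$. The set $C$ depends only on digits in positions at least $n_m$, so $|a_0|\le1$. Similarly, $|b_0|\le1$. If $m\ge m'$, write
$$
\langle T_na,b\rangle=\langle T_n(a-a_0),b\rangle+\langle T_na_0,b-b_0\rangle+\langle T_na_0,b_0\rangle .
$$
Since $T_n(I-P_l)=(I-P_l)T_n=T_{\max(n,l)}$, the three terms are bounded in absolute value by
$$
q^m\varepsilon_{\max(n,n_m)},\qquad q^{m'/2}\varepsilon_{\max(n,n_{m'})},\qquad\varepsilon_n .
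$$
Each of these is at most $\eta_n$. If $m<m'$, split $b$ first and then $a$, with the same result. This proves (3.2).

The set $TP_n\mathcal A$ is bounded in a finite-dimensional space. By (3.1) and (3.2), $T\mathcal A$ is therefore totally bounded for $\|\cdot\|_0$.

Now fix $K\ge15$ and put $M=q^{4K}$. Every $f\in\mathcal S$ with $\|f\|_E<1$ can be written as
$$
f=\sum_j\alpha_je_jh,\qquad \alpha_j\ge0,\quad\sum_j\alpha_j\le1,\quad e_j\in\mathcal E,\quad h\in\mathcal S,\quad |h|\le1 .
$$
Let $f'$ be the sum of the terms whose weight has level greater than $K$, and let $f''=f-f'$. Lemma 3.4 gives $\|Tf'\|_F\le q^{-K}$. The weights of levels $15,\dots,K$ are bounded by $M$. Thus $f''$ belongs to
$$
\mathcal B=\{b\in M\mathcal A:\|b\|_E\le1\}.
$$

Let $w$ be a difference of two elements of $T\mathcal B$. If $g\in\mathcal F$ has level greater than $K$, then $\langle|w|,g\rangle\le2q^{-K}$ by Lemma 3.4. For every other $g\in\mathcal F$ we have $\langle|w|,g\rangle\le M\|w\|_0$. Hence
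$$
\|w\|_F\le\max\{2q^{-K},\,M\|w\|_0\}.
$$
Since $T\mathcal B$ is totally bounded for $\|\cdot\|_0$, it has a finite $2q^{-K}$-net in $F$. So $\{Tf:f\in\mathcal S,\ \|f\|_E<1\}$ has a finite $3q^{-K}$-net in $F$. As $K$ is arbitrary, $T$ is compact. ∎

## 4. The incidence relation and product measures

Put
$$
R=\{(x,x')\in G\times G:x'-x\in D\}.
$$
Since $D$ is closed, $(x,x')\in R$ if and only if the $k$-cells of $x$ and $x'$ are adjacent for every $k$. We first determine which products of positive measures can charge $R$.

**Lemma 4.1.** *Two translates $x+D$ and $\tilde x+D$ with $x\ne\tilde x$ have at most one common point.*

*Proof.* Put $w=\tilde x-x$, and suppose that $\gamma(s)-\gamma(s')=w$. Then $s\ne s'$, and the first two coordinates give
$$
s-s'=w_1\neq0,\qquad w_1(s+s')=w_2 .
$$
The ring $\mathcal O$ is an integral domain in which $2$ is invertible. So these equations determine $s$. ∎

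**Lemma 4.2.** *Let $\pi$ and $\pi'$ be Borel probability measures on $G$. If $(\pi\otimes\pi')(R)>0$, then one of them has an atom.*

*Proof.* By the Cauchy–Schwarz inequality and Fubini's theorem,
$$
(\pi\otimes\pi')(R)^2\le\int\pi(x'-D)^2\,d\pi'(x')
=\iint\pi'\big((x+D)\cap(\tilde x+D)\big)\,d\pi(x)\,d\pi(\tilde x).
$$
If $\pi'$ has no atoms, the last integrand vanishes off the diagonal by Lemma 4.1. If $\pi$ has no atoms, the diagonal is null for $\pi\otimes\pi$. ∎

A family of real numbers $(u_y)$, indexed by all cells, is *additive* if each $u_y$ is the sum of the numbers attached to the children of $y$. Such a family may have both signs and unbounded variation. The next lemma nevertheless extracts a positive measure from it.

**Lemma 4.3.** *Let $(u_y)$ and $(v_y)$ be additive families. Suppose that, for some $n$,*
$$
\sum_{\substack{y,y'\in G_n\\ \text{adjacent}}}|u_yv_{y'}|\;>\;\sum_{k>n}\ \sum_{z\in N_k}\ \sum_{y\in G_k}|u_yv_{y+z}| . \tag{4.1}
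$$
*Then*
$$
\inf_{k\ge n}\max_{y\in G_k}|u_y|>0\qquad\text{or}\qquad\inf_{k\ge n}\max_{y\in G_k}|v_y|>0 .
$$

*Proof.* The rectangles $y_0\times y_0'$ formed by pairs of $n$-cells are disjoint. By (4.1), some adjacent pair of $n$-cells therefore satisfies
$$
|u_{y_0}v_{y_0'}|>\sum|u_yv_{y'}|, \tag{4.2}
$$
where the sum runs over all exit pairs $(y,y')$ of level greater than $n$ with $y\subseteq y_0$ and $y'\subseteq y_0'$. In particular, $u_{y_0}$ and $v_{y_0'}$ are nonzero.

We construct a probability measure $\pi$ on $y_0$ such that
$$
\pi(y)\le|u_y|/|u_{y_0}| \tag{4.3}
$$
for every cell $y\subseteq y_0$. Start with $\pi(y_0)=1$, and suppose that $\pi(y)$ has been defined and satisfies (4.3). If $\pi(y)=0$, give every child of $y$ mass zero. Otherwise $u_y\ne0$, and for each child $w$ of $y$ we set
$$
\pi(w)=\pi(y)\,\frac{|u_w|}{\sum_{w'}|u_{w'}|},
$$
where $w'$ ranges over the children of $y$. By additivity the denominator is at least $|u_y|$, so (4.3) holds for $w$. These masses are consistent, and they define a Borel probability measure. In the same way we obtain a probability measure $\pi'$ on $y_0'$ with $\pi'(y')\le|v_{y'}|/|v_{y_0'}|$.

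Consider a point of $(y_0\times y_0')\setminus R$. At the first level where its two cells are not adjacent, they form one of the exit pairs in (4.2). Hence
$$
(\pi\otimes\pi')\big((y_0\times y_0')\setminus R\big)\le\frac{\sum|u_yv_{y'}|}{|u_{y_0}v_{y_0'}|}<1 .
$$
By Lemma 4.2, $\pi$ or $\pi'$ has an atom. If $\pi(\{x\})>0$, then (4.3) gives $|u_y|\ge\pi(\{x\})\,|u_{y_0}|$ for every cell $y\subseteq y_0$ containing $x$. The case of $\pi'$ is the same. ∎

## 5. The moment-curve average does not factor through a reflexive Banach lattice

The argument has two stages. We first apply Lemma 4.3 to an integral of rank-one kernels representing $T$. We then show that a factorization provides such a representation, and that the resulting atom contradicts order continuity.

**Proposition 5.1.** *Let $(\Omega,\lambda)$ be a probability space. Let $(u_y)$ and $(v_y)$ be families of measurable functions on $\Omega$, indexed by the cells and additive almost everywhere. Assume that, for cells $y,y'$ of the same level, $u_yv_{y'}$ is integrable and*
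$$
\int u_yv_{y'}\,d\lambda=\langle T\mathbf 1_y,\mathbf 1_{y'}\rangle . \tag{5.1}
$$
*Put $b_k=\sum_{z\in N_k}\sum_{y\in G_k}|u_yv_{y+z}|$, and assume that $\sum_k\int b_k\,d\lambda<\infty$. Then there are an integer $n$, a number $\delta>0$ and a set $Y$ with $\lambda(Y)>0$ such that one of the following holds:*

* *(a) $\max_{y\in G_k}|u_y|\ge\delta$ on $Y$ for all $k\ge n$;*
* *(b) $\max_{y\in G_k}|v_y|\ge\delta$ on $Y$ for all $k\ge n$.*

*Proof.* Choose $n$ with $\sum_{k>n}\int b_k\,d\lambda<1$. By (2.1) and (5.1), the left side of (4.1) has integral at least $1$. The right side has integral less than $1$. So (4.1) holds on a set of positive measure. By Lemma 4.3, one of the two measurable functions
$$
\inf_{k\ge n}\max_{y\in G_k}|u_y|,\qquad\inf_{k\ge n}\max_{y\in G_k}|v_y|
$$
is positive on a set of positive measure. It is then at least some $\delta>0$ on such a set. ∎

**Theorem 5.2.** *The operator $T:E\to F$ does not factor through any Banach lattice $Z$ such that $Z$ and $Z^*$ both have order continuous norms.*

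*Proof.* Suppose that $T=BA$ is such a factorization. By Lemma 2.2, we may take $Z$ as in Theorem 2.1. Put
$$
u_y=A\mathbf 1_y\in Z,\qquad v_y=B^*\mathbf 1_y\in Z^* .
$$
These families are additive and satisfy (5.1). For a union $H$ of $k$-cells, define
$$
U_k(H)=\Big(\sum_{y\in G_k,\ y\subseteq H}u_y^2\Big)^{1/2},\qquad
U'_k(H)=\Big(\sum_{y\in G_k,\ y\subseteq H}v_y^2\Big)^{1/2}.
$$
For every choice of signs, $|\sum_{y\subseteq H}\sigma_y\mathbf 1_y|=\mathbf 1_H$. Thus (2.4) and Definition 3.3 give
$$
\begin{aligned}
\|U_k(H)\|_Z&\le2\|A\|/\kappa&&\text{if }\kappa\mathbf 1_H\in\mathcal E,\\
\|U_k'(H)\|_{Z^*}&\le2\|B\|/\kappa&&\text{if }\kappa\mathbf 1_H\in\mathcal F.
\end{aligned} \tag{5.2}
$$

We first check the summability hypothesis of Proposition 5.1. Fix $k\ge15$. For each $z\in N_k$, the sets $V\cap C$, with $i=(z,V)\in I_k$ and $C$ a fibre of $\Theta_i$, partition $G$ into unions of $k$-cells. The Cauchy–Schwarz inequality therefore gives
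$$
b_k\le\sum_{i=(z,V)\in I_k}\ \sum_{C}U_k(V\cap C)\;U_k'\big((V\cap C)+z\big).
$$
This sum has at most $q^{2k+15}\cdot q^{5k}$ terms. By (5.2) with $\kappa=q^{4k}$, each term has integral at most $4\|A\|\|B\|q^{-8k}$. Hence
$$
\int b_k\,d\lambda\le4\|A\|\|B\|\,q^{15-k},
$$
and Proposition 5.1 applies.

Suppose that alternative (a) holds. Fix $m\ge1$ and take $k\ge\max(n,n_m+m)$, so that every fibre of $\Phi_m$ is a union of $k$-cells. At each point of $Y$, some $k$-cell $y$ has $|u_y|\ge\delta$. We can therefore partition $Y$ into measurable sets $Y_C$, indexed by the $q^m$ fibres $C$ of $\Phi_m$, such that $U_k(C)\ge\delta$ on $Y_C$. By (5.2) with $\kappa=q^m$,
$$
\|\mathbf 1_{Y_C}\|_Z\le\frac{2\|A\|}{\delta}\,q^{-m}. \tag{5.3}
$$
It follows that
$$
\lambda(Y)=\sum_C\lambda(Y_C)\le\sum_C\|\mathbf 1_{Y_C}\|_Z\,\|\mathbf 1_{Y_C}\|_{Z^*}
\le\frac{2\|A\|}{\delta}\max_C\|\mathbf 1_{Y_C}\|_{Z^*}. \tag{5.4}
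$$
We also have $\lambda(Y_C)\le\|\mathbf 1_{Y_C}\|_Z\|\mathbf 1\|_{Z^*}$. So (5.3) shows that $\max_C\lambda(Y_C)\to0$ as $m\to\infty$. Since $Z^*$ has order continuous norm, the right side of (5.4) tends to $0$ by (2.3). This contradicts $\lambda(Y)>0$.

If alternative (b) holds, use the fibres of $\Psi_m$ and the second line of (5.2). We obtain partitions of $Y$ satisfying
$$
\|\mathbf 1_{Y_C}\|_{Z^*}\le\frac{2\|B\|}{\delta}\,q^{-m},
\qquad
\lambda(Y)\le\frac{2\|B\|}{\delta}\max_C\|\mathbf 1_{Y_C}\|_Z .
$$
Again $\max_C\lambda(Y_C)\to0$, and now the order continuity of $Z$ gives the contradiction. ∎

If the factors are required to be positive and compact, the special norms are unnecessary.

**Theorem 5.3.** *The positive compact operator $T:L_2(G)\to L_2(G)$ cannot be written as $BA$, with $A$ and $B$ both positive and compact, through a Banach lattice with order continuous norm.*

*Proof.* Suppose that it can. Apply Lemma 2.2, and define $u_y$ and $v_y$ as in the preceding proof. These functions are now nonnegative. By (2.1) and (5.1), $u_yv_{y'}=0$ almost everywhere whenever $y$ and $y'$ are not adjacent. Thus every $b_k$ vanishes, and Proposition 5.1 applies.

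Put $r_k=\sum_{y\in G_k}\sigma_y\mathbf 1_y$. Then $\|r_k\|_2=1$, and $\mathbb E\|P_lr_k\|_2^2=q^{15(l-k)}$ for $l\le k$. By (2.4),
$$
\Big\|\max_{y\in G_k}|u_y|\Big\|_Z\le2\,\mathbb E\|Ar_k\|_Z\le2\|A(I-P_l)\|+2\|A\|\,q^{15(l-k)/2}.
$$
Since $A$ is compact, $\|A(I-P_l)\|\to0$ as $l\to\infty$. So the left side tends to $0$ as $k\to\infty$, which excludes (a). The same argument for the compact operator $B^*:L_2(G)\to Z^*$ excludes (b). ∎

Lemma 3.4, Proposition 3.5 and Theorem 5.2 together give the main result.

**Theorem 5.4.** *The moment-curve average $T:E\to F$ is a positive compact operator between separable Banach lattices, and it does not factor through any reflexive Banach lattice.*

In particular, the positive compact operator $(f,g)\mapsto(0,Tf)$ on the lattice $E\oplus F$ has no such factorization. Passing to the square in the theorem of Aliprantis and Burkinshaw is therefore necessary, even for positive compact operators.
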